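\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}

\title{\bf The spherical expansion of slice regular functions from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Stoppato proved that a slice regular function on a symmetric slice domain expands in powers of $(q-x_0)^2+y_0^2$, with affine coefficients, in every set $\{q\in\hh : |(q-x_0)^2+y_0^2|<R^2\}$ contained in the domain. Her proof and the later ones rest on Cauchy integrals along lemniscates. We give a short proof that uses no integrals. The $n$th remainder is divisible by a polynomial of degree $2n$, whereas the $n$th partial sum has degree at most $2n-1$. By the maximum modulus principle, this difference of one degree forces the remainders to tend to zero in the whole set.
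\end{abstract}

\section{Introduction}\label{sectionintroduction}

We write $\hh$ for the algebra of quaternions and $\s=\{q\in\hh : q^2=-1\}$ for its sphere of imaginary units. The planes $L_I=\rr+I\rr\simeq\cc$, with $I\in\s$, cover $\hh$. Left multiplication makes $\hh$ a two-dimensional vector space over each $L_I$, so we may speak of \emph{holomorphic} maps from an open subset of $L_I$ to $\hh$. They are the $C^1$ solutions of $(\partial_x+I\partial_y)\phi(x+Iy)=0$. The following notions come from Gentili and Struppa \cite{advances} and from Colombo, Gentili, Sabadini and Struppa \cite{extension}.

\begin{definition}
A function $f:\Omega\to\hh$ on a domain $\Omega\subseteq\hh$ is \emph{(slice) regular} if it is holomorphic on every slice $\Omega_I=\Omega\cap L_I$. We call $\Omega$ a \emph{symmetric slice domain} if it meets $\rr$, all its slices are connected, and it contains the sphere $x+y\s$ whenever it contains one of its points.
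\end{definition}

The regular functions on a symmetric slice domain $\Omega$ carry a product $*$, see \cite{extension}. Only one case of it will concern us: for $p\in L_I$, the product $(q-p)*g(q)$ is the regular function that equals $(z-p)g(z)$ at all $z\in\Omega_I$. For $p\in\Omega$, the equation
\begin{equation}\label{defR}
f(q)=f(p)+(q-p)*R_pf(q)
\end{equation}
determines a regular function $R_pf$ on $\Omega$, as we check in section \ref{sectionremainder}.

Iterating $R_p$ produces the power series at $p$ studied in \cite{powerseries}, whose set of convergence may have empty interior when $p\notin\rr$. Stoppato \cite{stoppato} removed this defect by alternating between a point and its conjugate. Given $x_0,y_0\in\rr$ and $R>0$, put
$$\Delta(q)=(q-x_0)^2+y_0^2,\qquad U(x_0+y_0\s,R)=\{q\in\hh : |\Delta(q)|<R^2\}.$$
The latter is an open neighborhood of $x_0+y_0\s$, which is the zero set of $\Delta$. The main theorem of \cite{stoppato} gives what is now called the \emph{spherical expansion}.

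\begin{theorem}[Stoppato]\label{main}
Suppose that $f$ is regular on a symmetric slice domain $\Omega$ containing $U=U(x_0+y_0\s,R)$. Choose any $q_0\in x_0+y_0\s$ and define
$$A_{2n}=(R_{\bar q_0}R_{q_0})^nf(q_0),\qquad A_{2n+1}=R_{q_0}(R_{\bar q_0}R_{q_0})^nf(\bar q_0).$$
Then, at every $q\in U$,
\begin{equation}\label{expansion}
f(q)=\sum_{n\in\nn}\Delta(q)^n\,[A_{2n}+(q-q_0)A_{2n+1}].
\end{equation}
\end{theorem}

The proof in \cite{stoppato} has four stages: a convergence theorem for series of this type, integral formulas for the iterates of $R_{\bar q_0}R_{q_0}$, estimates of those integrals along the lemniscates $|\Delta|=r^2$, and an identification of the sum by the identity principle. Ghiloni and Perotti \cite[\S 5]{ghiloniperotti}, who work over real alternative $^*$-algebras, express the remainder as an integral along a lemniscate and estimate it. Ghiloni, Perotti and Recupero \cite{recupero} obtain the series by expanding a noncommutative Cauchy kernel. For Laurent versions see \cite{singularities,altavilla}, and for non-symmetric domains see \cite{geometric}.

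In one complex variable, series in powers of a polynomial go back to Jacobi, and they too are classically treated by Cauchy's formula \cite{walsh,lopeztemme}. Another approach \cite{alpay,nevanlinna} takes the polynomial as a new variable. One decomposes the function into holomorphic functions of that variable, expands these by Taylor's theorem, and then identifies the coefficients.

The proof of theorem \ref{main} presented here needs no integral representation, no change of variable and no identification of sums or coefficients. It does not depend on whether a lemniscate is one curve, two curves or a figure eight. Once the coefficients are defined, its only analytic tool is the maximum modulus principle. Let $S_n$ be the sum of the first $n$ terms of \eqref{expansion}, and let $r<\rho<R$. Passing from the lemniscate $|\Delta|=r^2$ to the lemniscate $|\Delta|=\rho^2$,
\begin{itemize}
\item the maximum of $|f-S_n|$ grows by a factor of at least $(\rho/r)^{2n}$;
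\item the maximum of $|S_n|$ grows by a factor of at most $(\rho/r)^{2n-1}$.
\end{itemize}
On each lemniscate the two maxima differ by at most $\max|f|$, so on the inner one they must be bounded independently of $n$. The first property then gives geometric decay further inside.

Both growth estimates are classical. The first is the Schwarz lemma for a lemniscate, and the second is a case of the Bernstein--Walsh inequality \cite{walsh}; we prove them where they are used. What we contribute is their combination into a proof of theorem \ref{main}, which we have not found in the literature.

In section \ref{sectionremainder} we construct $R_pf$ and write \eqref{expansion} with a remainder. This step is formal and follows \cite{stoppato}. Section \ref{sectionestimate} contains the estimate just described. In section \ref{sectionanalytic} we deduce theorem \ref{main}, with an explicit error bound, and the equivalence between regularity and symmetric analyticity. In section \ref{sectionderivatives} we recover the formula of \cite{stoppato} for directional derivatives. No result of \cite{stoppato} is assumed. The integral formulas and Cauchy estimates that serve there as tools are bypassed, not reproved.

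\section{The expansion with a remainder}\label{sectionremainder}

From now on $\Omega$ is a symmetric slice domain. We begin with the extension lemma of \cite{extension}, whose proof we include for completeness.

\begin{lemma}\label{ext}
Each holomorphic $\phi:\Omega_I\to\hh$ is the restriction of exactly one regular function $f$ on $\Omega$, namely
\begin{equation}\label{representation}
f(x+Jy)=\frac{1-JI}{2}\,\phi(x+Iy)+\frac{1+JI}{2}\,\phi(x-Iy)\qquad(J\in\s).
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is unchanged under $(J,y)\mapsto(-J,-y)$ and is independent of $J$ when $y=0$, so it defines a function on $\Omega$. It equals $\phi$ for $J=I$, and $\partial_x+J\partial_y$ annihilates it because $J(1\mp JI)=\pm(1\mp JI)I$. Two regular extensions agree on $\Omega\cap\rr$, hence on each connected slice $\Omega_J$.
\end{proof}

If $f$ is regular and $p\in\Omega_I$, the quotient $(z-p)^{-1}[f(z)-f(p)]$ extends holomorphically to $\Omega_I$. By lemma \ref{ext}, its regular extension to $\Omega$ is the unique regular solution $R_pf$ of \eqref{defR}.

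Now fix $q_0=x_0+Iy_0\in\Omega$, define the $A_n$ as in theorem \ref{main}, and set
$$f_n=(R_{\bar q_0}R_{q_0})^nf,\qquad S_n(q)=\sum_{k=0}^{n-1}\Delta(q)^k\,[A_{2k}+(q-q_0)A_{2k+1}].$$
Since $\Delta$ has real coefficients, we can write $S_n(q)=\sum_{m=0}^{2n-1}q^mc_m$ with $c_m\in\hh$. For the same reason, the pointwise product $\Delta g$ is regular whenever $g$ is.

\begin{proposition}\label{remainder}
For every $n\geq1$ we have $f=S_n+\Delta^nf_n$ on $\Omega$.
\end{proposition}

\begin{proof}
For $z\in\Omega_I$ and $k\in\nn$, two applications of \eqref{defR} give
$$f_k(z)=A_{2k}+(z-q_0)\,[A_{2k+1}+(z-\bar q_0)f_{k+1}(z)].$$
As $(z-q_0)(z-\bar q_0)=\Delta(z)$ in $L_I$, the identity
\begin{equation}\label{step}
f_k(q)=A_{2k}+(q-q_0)A_{2k+1}+\Delta(q)f_{k+1}(q)
\end{equation}
holds on $\Omega_I$. Both sides are regular, so it holds on $\Omega$ by lemma \ref{ext}. Multiply it on the left by $\Delta(q)^k$ and sum over $0\le k<n$.
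\end{proof}

Theorem \ref{main} thus says exactly that $\Delta^nf_n\to0$ in $U$.

\section{A maximum modulus estimate}\label{sectionestimate}

In this section $\Delta(z)=(z-x_0)^2+y_0^2$ is a function of a complex variable. We use the maximum modulus principle in the following form. If $W$ is a nonempty proper open subset of the Riemann sphere, connected or not, and $h$ is holomorphic near $\overline W$, then $|h|\leq\max_{\partial W}|h|$ in $W$.

\begin{lemma}\label{key}
Let $0<r<\rho$ and $n\geq1$. Suppose that
$$F=S+\Delta^nG,$$
where $S$ is a complex polynomial of degree at most $2n-1$ and $F,G$ are complex-valued and holomorphic near $\{z\in\cc : |\Delta(z)|\leq\rho^2\}$. If $|F|\leq M$ on this set, then
$$|G(z)|\leq\frac{2rM}{\rho-r}\,r^{-2n}\qquad\text{whenever } |\Delta(z)|\leq r^2.$$
\end{lemma}

\begin{proof}
Put $\theta=r/\rho$, and let $\|\cdot\|_t$ denote the maximum modulus on $\{|\Delta|=t^2\}$. The maximum principle in $\{|\Delta|<\rho^2\}$ gives $\|G\|_r\leq\|G\|_\rho$, that is,
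\begin{equation}\label{inside}
\|F-S\|_r\leq\theta^{2n}\|F-S\|_\rho.
\end{equation}
The rational function $S^2/\Delta^{2n-1}$ has no pole at $\infty$, because $\deg S^2\leq4n-2$. Applying the maximum principle to it in $\{|\Delta|>r^2\}\cup\{\infty\}$ and taking square roots, we get
\begin{equation}\label{outside}
\theta^{2n-1}\|S\|_\rho\leq\|S\|_r.
\end{equation}
By \eqref{inside}, \eqref{outside} and the triangle inequality,
$$\|F-S\|_r\leq\theta^{2n}\big(M+\|S\|_\rho\big)\leq\theta\big(M+\|S\|_r\big)\leq\theta\big(2M+\|F-S\|_r\big).$$
Since $\theta<1$, it follows that
$$r^{2n}\|G\|_r=\|F-S\|_r\leq\frac{2\theta M}{1-\theta}=\frac{2rM}{\rho-r}.$$
Finally, $|G|\leq\|G\|_r$ on $\{|\Delta|\leq r^2\}$, again by the maximum principle.
\end{proof}

\begin{remark}
The factor $\theta$ that closes the argument comes from the difference between the exponents in \eqref{inside} and \eqref{outside}. If degree $2n$ were allowed, the lemma would fail for $F=0$, $S=-\Delta^n$, $G=1$.
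\end{remark}

\section{Convergence and symmetric analyticity}\label{sectionanalytic}

For $t>0$, consider the compact set $K_t=\{q\in\hh : |\Delta(q)|\leq t^2\}$. It is a union of spheres $x+y\s$, so formula \eqref{representation} shows that a regular function on $\Omega$ is bounded on every $K_t\subset\Omega$. We can now prove theorem \ref{main} in a quantitative form.

\begin{theorem}\label{quantitative}
Under the hypotheses of theorem \ref{main}, let $0<r<\rho<R$ and $M=\sup_{K_\rho}|f|$. Then
\begin{equation}\label{error}
|f(q)-S_n(q)|\leq\frac{2rM}{\rho-r}\left(\frac{|\Delta(q)|}{r^2}\right)^n\qquad(q\in K_r,\ n\geq1).
\end{equation}
In particular, \eqref{expansion} holds throughout $U$, uniformly on compact subsets.
\end{theorem}

\begin{proof}
Fix $n\geq1$ and $q\in K_r$. Choose $J\in\s$ with $q\in L_J$ and a unit quaternion $u$ with $f_n(q)u\in\rr$. For $a\in\hh$, let $\lambda(a)$ be the orthogonal projection of $au$ onto $L_J$. The map $\lambda:\hh\to L_J$ is left $L_J$-linear, satisfies $|\lambda(a)|\leq|a|$, and preserves the modulus of $f_n(q)$. By proposition \ref{remainder},
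$$\lambda\circ f=\lambda\circ S_n+\Delta^n\,(\lambda\circ f_n)\qquad\text{on }\Omega_J.$$
Here $\lambda\circ f$ and $\lambda\circ f_n$ are holomorphic, and $\lambda(S_n(z))=\sum_{m=0}^{2n-1}z^m\lambda(c_m)$. Lemma \ref{key}, applied in $L_J\simeq\cc$, therefore gives
\begin{equation}\label{bound}
|f_n(q)|\leq\frac{2rM}{\rho-r}\,r^{-2n}.
\end{equation}
Multiplying by $|\Delta(q)|^n$ yields \eqref{error}. Any compact subset of $U$ lies in some $K_s$ with $s<R$. Taking $s<r<\rho<R$ in \eqref{error}, we see that $S_n\to f$ uniformly on $K_s$.
\end{proof}

\begin{remark}
The convergence is absolute, even if the brackets in \eqref{expansion} are removed. Indeed, \eqref{bound} gives $A_{2n}=f_n(q_0)=O(r^{-2n})$. Evaluating \eqref{step} at a fixed point of $K_r\setminus\{q_0\}$ then gives $A_{2n+1}=O(r^{-2n})$. So both $\sum\Delta(q)^nA_{2n}$ and $\sum\Delta(q)^n(q-q_0)A_{2n+1}$ are dominated by convergent geometric series on $K_s$, for $s<r<R$.
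\end{remark}

The characterization of regularity obtained in \cite{stoppato} follows quickly.

\begin{definition}
A function $f:\Omega\to\hh$ is \emph{symmetrically analytic} if every $q_0=x_0+Iy_0\in\Omega$ has a neighborhood in which
\begin{equation}\label{general}
f(q)=\sum_{n\in\nn}\Delta(q)^n\,[a_{2n}+(q-q_0)a_{2n+1}]
\end{equation}
for some sequence of quaternions $a_n$.
\end{definition}

\begin{corollary}
On a symmetric slice domain, the regular functions are exactly the symmetrically analytic ones.
\end{corollary}

\begin{proof}
Let $q_0=x_0+Iy_0\in\Omega$. As $t\to0$, the compact sets $K_t$ decrease to $x_0+y_0\s\subset\Omega$. Hence $U(x_0+y_0\s,R)\subseteq\Omega$ for small $R$, and theorem \ref{main} expands every regular function near $q_0$.

Conversely, suppose that \eqref{general} holds in a neighborhood of $q_0$. In that neighborhood pick $p_1\neq p_2$ outside $x_0+y_0\s$, and take $r>0$ with $r^2\leq|\Delta(p_i)|$ for $i=1,2$. The terms of a convergent series are bounded, so
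$$a_{2n}+(p_i-q_0)a_{2n+1}=O(r^{-2n})\qquad(i=1,2).$$
Subtracting, we find $a_{2n+1}=O(r^{-2n})$, and then $a_{2n}=O(r^{-2n})$. The series thus converges uniformly on $K_{r/2}$, which is a neighborhood of $q_0$. Its terms are holomorphic on every slice, so $f$ is regular near $q_0$ by the Weierstrass convergence theorem.
\end{proof}

\section{Directional derivatives}\label{sectionderivatives}

We end with the differentiation formula of \cite{stoppato}, which can be read off from the error bound.

\begin{corollary}
If $f$ is regular on $\Omega$ and $q_0\in\Omega$, then as $v\to0$ in $\hh$
$$f(q_0+v)=f(q_0)+vA_1+(q_0v-v\bar q_0)A_2+O(|v|^2).$$
In particular, the derivative of $f$ at $q_0$ in any direction $v$ is $vA_1+(q_0v-v\bar q_0)A_2$.
\end{corollary}

\begin{proof}
Writing $q_0=x_0+Iy_0$, we have
$$\Delta(q_0+v)=(Iy_0+v)^2+y_0^2=q_0v-v\bar q_0+v^2=O(|v|).$$
Hence \eqref{error}, with $n=2$ and $R$ small, gives
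$$f(q_0+v)=A_0+vA_1+\Delta(q_0+v)\,[A_2+vA_3]+O(|v|^2).$$
Substituting the first formula into the second and using $A_0=f(q_0)$ completes the proof.
\end{proof}

\end{document}
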